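\documentclass{article}

\usepackage[leqno,fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sets}{\mathcal{C}}
\newcommand{\cycles}{\mathcal{Z}}
\newcommand{\haus}{\mathcal{H}^n}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\width}{\mathbf{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Non-compactness of the space of minimal hypersurfaces\\ via the Borsuk--Ulam theorem}
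\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\begin{abstract}
\noindent\textsc{Abstract.}
We give a short proof of a theorem of N.S. Aiex: on a closed manifold of dimension $3\leq n+1\leq 7$ with an analytic metric of positive Ricci curvature, the min-max minimal hypersurfaces have unbounded $\ind+\area$ and form a non-compact space. Besides the min-max theorem, the variational part of the proof needs only the Borsuk--Ulam theorem and basic facts on sets of finite perimeter. It produces infinitely many different areas for every smooth metric of positive Ricci curvature.
\end{abstract}

\section{Introduction}

A classical theorem of L. Lusternik and L. Schnirelmann \cite{LS} says that a smooth even function on the sphere $S^D$ has at least $D+1$ antipodal pairs of critical points.
One way to prove it is to take min-max values over symmetric sets of given genus, in the sense of M.A. Krasnoselskii \cite{Kra}.
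Imposing $N$ odd equations on a symmetric set lowers its genus by at most $N$.
So, if $N+1$ consecutive min-max values coincide, there is a critical point at that level which solves any $N$ odd equations chosen in advance.

Here we use this observation to reprove the main theorem of \cite{Aiex}.
It states that, for an analytic metric of positive Ricci curvature on a closed manifold $M$ of dimension $3\leq n+1\leq 7$, the space of min-max minimal hypersurfaces is non-compact, and in fact that $\ind+\area$ is unbounded on it.
We regard a hypersurface as the jump set of a function $u:M\to\{\pm1\}$, so that the symmetry is $u\mapsto-u$.
For each $A$ there are finitely many linear equations that no function of perimeter at most $A$ can solve.
Hence a long run of equal min-max values yields a minimal hypersurface of area larger than $A$, not counting multiplicity.
If there were only finitely many areas, the min-max values would then grow at least linearly.
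An explicit family, made of pieces of small geodesic spheres, shows that they do not.

The comparison of linear with sublinear growth is due to F.C. Marques and A. Neves \cite{MN17}.
Aiex adapted it to compact sets of minimal hypersurfaces, and our last step, which combines theorems of B. Sharp \cite{Sharp} and L. Simon \cite{Simon}, is his.
The simplification lies in everything before that step.
In \cite{Aiex} this consists of a theory of relative category for sets of cycles, based on Almgren's isomorphism and on cup products, a comparison between restricted and unrestricted $p$-widths, and the growth estimate of M. Gromov and L. Guth \cite{Gromov,Guth}.
We replace all of these by the two elementary arguments of Section 3.
The use of the Borsuk--Ulam theorem to estimate widths goes back to Gromov and Guth, and even functionals have been used in this subject by P. Gaspar and M. Guaraco \cite{GG} and by M. Caselli, E. Florit-Simon and J. Serra \cite{CFS}.
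Our explicit family is a variant of the one in \cite{CFS}, which descends from Guth's bend-and-cancel construction.

Stronger statements are known by now.
Connected minimal hypersurfaces of arbitrarily large area were found by O. Chodosh and C. Mantoulidis \cite{CM} for bumpy metrics, by X. Zhou \cite{Zhou} for positive Ricci curvature, and by J. Stevens and A. Sun \cite{SS} for analytic metrics.
These works depend on multiplicity one theorems, which are much deeper than anything we need.
What we offer is a simpler proof rather than a new existence result.

Section 2 fixes the notation and quotes the min-max theorem.
In Section 3 we define the min-max values, bound them from above and study the equality case.
Section 4 contains the proof of the non-compactness theorem.

\section{Preliminaries}

In what follows $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $3\leq n+1\leq 7$.
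Minimal hypersurfaces are smooth, closed and embedded, and may be one-sided.

\bigskip
\noindent\textbf{Cycles and Sets of Finite Perimeter}
\medskip

Let $\sets$ be the set of functions in $BV(M)$ with values in $\{\pm1\}$, with the $L^1$ topology.
For $u\in\sets$ let $\partial u$ be the mod $2$ boundary of $\{u=1\}$, and let $\cycles=\partial\sets$ carry the flat topology.
The varifold of $T\in\cycles$ is $|T|$, its weight measure is $\|T\|$, and its mass is $\mass(T)=\|T\|(M)$.
Thus $\|\partial u\|$ is the perimeter measure of $\{u=1\}$.
We use three standard facts; see \cite[Chapter 3]{AFP} for the first two and \cite[Section 5]{MN21} for the third.
\begin{enumerate}[(P1)]
\item The set $\{u\in\sets:\mass(\partial u)\leq A\}$ is compact for every $A$. For open $U\subset M$ the function $u\mapsto\|\partial u\|(U)$ is lower semicontinuous.
\item Let $S\subset M$ be closed with $\haus(S)<\infty$. If $u:M\setminus S\to\{\pm1\}$ is locally constant, then $u\in\sets$ and $\|\partial u\|\leq\haus\llcorner S$.
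\item The map $\partial:\sets\to\cycles$ is a double cover with deck transformation $u\mapsto-u$.
\end{enumerate}

\bigskip
\noindent\textbf{Almgren--Pitts Min-max Theory}
\medskip

A \emph{cubical subcomplex} of $I^m=[0,1]^m$ is a union of closed cells of the grid of side $3^{-l}$, for some $l$.
A continuous map $\Phi:Y\to\cycles$ on such a set is \emph{admissible} if $y\mapsto|\Phi(y)|$ is also continuous in the varifold topology.
We put $\width(\Phi)=\sup_Y\mass\circ\Phi$.
Homotopies are always taken in the flat topology.

\begin{theorem}[{\cite[Theorems 3.9, 3.10 and Proposition 3.5]{MN17}}]\label{interpolation}
Let $Y$ be a cubical subcomplex and let $\Phi:Y\to\cycles$ be continuous with no concentration of mass, that is,
\[
\lim_{\rho\to0}\,\sup\{\|\Phi(y)\|(B(x,\rho)):y\in Y,\ x\in M\}=0.
\]
For each $\delta>0$, $\Phi$ is homotopic to an admissible map $\Psi$ with $\width(\Psi)\leq\width(\Phi)+\delta$.
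\end{theorem}

\begin{definition}
A \emph{homotopy family} is a non-empty collection $\Pi$ of admissible maps, whose domains are cubical subcomplexes of one fixed cube $I^m$, that contains every admissible map homotopic to one of its members.
Its \emph{width} is $\width(\Pi)=\inf_{\Phi\in\Pi}\width(\Phi)$.
A sequence $\Phi_i\in\Pi$ is \emph{minimising} if $\width(\Phi_i)\to\width(\Pi)$.
\end{definition}

\begin{theorem}[Min-max Theorem \cite{Pitts,SchoenSimon,MN17}]\label{minmax}
Let $\Pi$ be a homotopy family with $\width(\Pi)>0$ and let $\Phi_i:Y_i\to\cycles$ be any minimising sequence.
Along a subsequence there are $y_i\in Y_i$ such that $|\Phi_i(y_i)|$ converges to a varifold
\[
V=m_1|\Sigma_1|+\dots+m_l|\Sigma_l|,\qquad \|V\|(M)=\width(\Pi),
\]
where $m_j\in\N$ and the $\Sigma_j$ are disjoint connected minimal hypersurfaces.
\end{theorem}

\begin{remark}
For a fixed domain this is \cite[Theorem 2.10]{MN21}.
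The domains may vary inside $I^m$, as they also do in \cite{MN17,Aiex}.
Indeed, the pull-tight \cite[2.8]{MN21} does not involve the domain, the existence of an almost minimising limit is proved for varying domains in \cite[Theorem 2.13]{MN17} (see \cite[Lemma 3.2]{Li} for continuous maps), and its regularity is \cite[Theorem 2.11]{MN17}.
\end{remark}

We write $\Lambda=\Lambda(M,g)$ for the set of all varifolds $V$ that arise in Theorem \ref{minmax}.
These are the \emph{min-max minimal hypersurfaces}, with multiplicity.
They all belong to the space denoted by $\Lambda(M,g)$ in \cite{Aiex}.

\section{Genus and the Equality Case}

Fix $D\in\N$ and identify $\RP^D$, by a homeomorphism, with a cubical subcomplex of some cube $I^m$.
This is possible for any finite polyhedron \cite[Section 2]{MN17}.
For a cubical subcomplex $Y\subset\RP^D$ let $\tilde Y\subset S^D$ be its preimage.

\begin{definition}
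We say that $Y$ has \emph{genus greater than $k$} if every continuous odd map $\tilde Y\to\R^k$ has a zero.
An \emph{odd lift} of $\Phi:Y\to\cycles$ is a continuous map $u:\tilde Y\to\sets$ with $u(-a)=-u(a)$ and $\partial u(a)=\Phi([a])$.

For $1\leq k\leq D$ let $\Pi_k$ consist of the admissible maps that have an odd lift and whose domain $Y\subset\RP^D$ has genus greater than $k$.
We put
\[
w_k=w_k(D)=\inf\{\width(\Phi):\Phi\in\Pi_k\}\in[0,\infty].
\]
\end{definition}

Since $\Pi_{k+1}\subset\Pi_k$, we have $w_1\leq\dots\leq w_D$.
By (P3) a homotopy of $\Phi$ lifts to a homotopy of $u$, which stays odd by uniqueness of lifts.
So each non-empty $\Pi_k$ is a homotopy family.
We first show that the largest of these widths is sublinear in $D$.

\begin{lemma}\label{sublinear}
Given $\varepsilon>0$, we have $w_D(D)\leq\varepsilon D$ for all sufficiently large $D$.
\end{lemma}

\begin{proof}
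Choose $r\in(0,1)$, less than the injectivity radius, so that every geodesic sphere of radius at most $r$ has area at most $\varepsilon/2$.
If $D$ is large, $M$ is covered by $D$ open balls $B_i=B(q_i,r)$, repetitions being allowed.
Define
\[
h(x)=i+\dist(x,q_i),\quad\text{where $i$ is the least index with $x\in B_i$.}
\]
Then $h$ is continuous outside $\partial B_1\cup\dots\cup\partial B_D$.
As $r<1$, each level set of $h$ lies in a single geodesic sphere of radius in $[0,r)$.
For $a=(a_0,\dots,a_D)\in S^D$ put
\[
u(a)=\sign(a_0+a_1h+\dots+a_Dh^D).
\]
A non-zero polynomial of degree at most $D$ has at most $D$ roots.
Therefore $u(a)$ is locally constant, with values $\pm1$, outside a union of at most $2D$ geodesic spheres of radius at most $r$.
By (P2), $u(a)\in\sets$ and
\[
\mass(\partial u(a))\leq\varepsilon D,\qquad \|\partial u(a)\|(B(x,\rho))\leq CD\rho^n\quad\text{for all }x\in M,\ \rho>0,
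\]
with $C$ depending only on $(M,g)$ and $r$.
The map $u$ is odd, and it is continuous by dominated convergence.
So it is an odd lift of a continuous map $\Phi:\RP^D\to\cycles$ with no concentration of mass.
By the Borsuk--Ulam theorem $\RP^D$ has genus greater than $D$.
Theorem \ref{interpolation} now gives, for each $\delta>0$, a map $\Psi\in\Pi_D$ with $\width(\Psi)\leq\varepsilon D+\delta$.
\end{proof}

Next we treat the equality case.
It is essential that the number $N$ below depends on neither $D$ nor $k$.

\begin{theorem}\label{equality}
For every $A>0$ there is $N\in\N$ such that, for all $D\geq N$:
\begin{enumerate}[(i)]
\item $w_N\geq A$;
\item if $N\leq k\leq D-N$ and $w_k=w_{k+N}<\infty$, then some $V\in\Lambda$ has $\area(\supp\|V\|)>A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (P1) the set $K=\{v\in\sets:\mass(\partial v)\leq A\}$ is compact.
Each $f\in K$ lies in the open set $\{v\in\sets:\int_Mvf\neq0\}$, so finitely many of these sets, corresponding to $f_1,\dots,f_N$, cover $K$.
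The continuous odd map
\[
F:\sets\to\R^N,\qquad F(v)=\Big(\int_Mvf_1,\dots,\int_Mvf_N\Big),
\]
therefore satisfies
\begin{equation}\label{zero}
F(v)=0\ \Longrightarrow\ \mass(\partial v)>A.
\end{equation}

\textbf{(i)}: If $\Phi\in\Pi_N$ has odd lift $u$, then $F\circ u$ has a zero, so $\width(\Phi)>A$ by \eqref{zero}.

\textbf{(ii)}: Take a minimising sequence $\Phi_i:Y_i\to\cycles$ in $\Pi_{k+N}$, with odd lifts $u_i$.
The function $|F\circ u_i|$ is even, so it descends to $Y_i$.
Subdivide $Y_i$ until this function oscillates by less than $1/i$ on each cell, and let $Z_i$ be the union of the closed cells in which it has a zero.
Then $\tilde Z_i$ contains all zeros of $F\circ u_i$, and $|F\circ u_i|<1/i$ on $\tilde Z_i$.

\begin{claim}
$Z_i$ has genus greater than $k$.
\end{claim}

Let $G:\tilde Z_i\to\R^k$ be continuous and odd.
Extend it to $\tilde Y_i$ by Tietze's theorem, and make the extension odd by passing to $\frac12(G(a)-G(-a))$.
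The odd map $(G,F\circ u_i):\tilde Y_i\to\R^{k+N}$ has a zero.
That zero lies in $\tilde Z_i$ and is a zero of $G$, as required.

\medskip
It follows that $\Phi_i|_{Z_i}\in\Pi_k$ and
\[
w_k\leq\width(\Phi_i|_{Z_i})\leq\width(\Phi_i)\longrightarrow w_{k+N}=w_k.
\]
So the restrictions form a minimising sequence in $\Pi_k$, and $w_k>0$ by (i).
By Theorem \ref{minmax}, along a subsequence there are $v_i\in u_i(\tilde Z_i)$ with $|\partial v_i|\to V\in\Lambda$.
Put $\Sigma=\supp\|V\|$.

\begin{claim}
$\area(\Sigma)>A$.
\end{claim}

By (P1) we may assume that $v_i\to v$ in $\sets$.
Since $|F(v_i)|<1/i$, we have $F(v)=0$.
For every open set $U$ whose closure misses $\Sigma$,
\[
\|\partial v\|(U)\leq\liminf_{i\to\infty}\|\partial v_i\|(U)\leq\|V\|(\overline U)=0.
\]
Thus, up to a null set, $v$ is locally constant on $M\setminus\Sigma$.
Now (P2) and \eqref{zero} give $\area(\Sigma)\geq\mass(\partial v)>A$, which proves the claim and the theorem.
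\end{proof}

\section{Applications}

We need three known facts about minimal hypersurfaces.
The first is Frankel's theorem \cite{Frankel}: if $\Ric(g)>0$, then any two of them intersect.
The other two are the following.

\begin{theorem}[{Sharp \cite[Corollary 2.6]{Sharp}}]\label{sharp}
If $\Ric(g)>0$, then any sequence of minimal hypersurfaces with bounded area and index has a subsequence that converges smoothly, as single-sheeted graphs, to a minimal hypersurface.
\end{theorem}

\begin{theorem}[{Simon \cite[Theorem 3]{Simon}}]\label{simon}
Let $g$ be analytic and let $\Sigma$ be a minimal hypersurface.
Every minimal hypersurface that is a normal graph over $\Sigma$ of sufficiently small $C^3$ norm has the same area as $\Sigma$.
\end{theorem}

The latter is the case $H=0$ of the \L ojasiewicz--Simon inequality
\[
|\area(\Sigma')-\area(\Sigma)|^{1-\theta}\leq C\|H_{\Sigma'}\|_{L^2},
\]
which holds for some $\theta\in(0,\frac12)$ and all such graphs $\Sigma'$, minimal or not.
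If $\Sigma$ is one-sided, the inequality is applied on its two-sided double cover.

The main step does not require analyticity.

\begin{theorem}\label{areas}
If $\Ric(g)>0$, then the set $\mathcal{A}=\{\area(\supp\|V\|):V\in\Lambda\}$ is infinite.
\end{theorem}

\begin{proof}
Assume that $\mathcal{A}$ is finite.
Let $A>0$ be an upper bound for it and let $N$ be given by Theorem \ref{equality}.
Choose $\varepsilon>0$ with $\varepsilon N\sum_{\alpha\in\mathcal{A}}\alpha^{-1}<1$, and take $D=JN$ with $J\in\N$ so large that Lemma \ref{sublinear} applies.
No element of $\Lambda$ has support of area larger than $A$, so Theorem \ref{equality} gives
\[
0<w_N<w_{2N}<\dots<w_{JN}\leq\varepsilon JN.
\]
By Theorem \ref{minmax} each of these $J$ numbers is the mass of an element of $\Lambda$.
By Frankel's theorem its support is connected, so the mass is a positive integer multiple of some $\alpha\in\mathcal{A}$.
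The interval $(0,\varepsilon JN]$ contains at most $\varepsilon JN/\alpha$ multiples of $\alpha$.
Hence
\[
J\leq\varepsilon JN\sum_{\alpha\in\mathcal{A}}\alpha^{-1}<J,
\]
which is absurd.
\end{proof}

We can now prove Aiex's theorem.

\begin{theorem}\label{main}
Let $(M^{n+1},g)$ be closed, with $3\leq n+1\leq7$, and let $g$ be analytic with $\Ric(g)>0$.
Then there are $V_i\in\Lambda(M,g)$ whose supports $\Sigma_i$ are connected and satisfy
\[
\ind(\Sigma_i)+\area(\Sigma_i)\longrightarrow\infty.
\]
The space $\Lambda(M,g)$ is non-compact, both for varifold convergence and for smooth convergence of the supports.
\end{theorem}

\begin{proof}
By Theorem \ref{areas} we can choose $V_i\in\Lambda$ whose supports $\Sigma_i$ have pairwise different areas.
They are connected by Frankel's theorem.
No subsequence of $\Sigma_i$ converges smoothly, because by Theorem \ref{simon} its areas would eventually be constant.
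By Theorem \ref{sharp}, no subsequence has bounded index and area, which means that $\ind(\Sigma_i)+\area(\Sigma_i)\to\infty$.

Finally, given any $A>0$, take $N$ from Theorem \ref{equality} and $D\geq N$ so large that $w_D<\infty$.
Theorem \ref{minmax} gives an element of $\Lambda$ of mass $w_N\geq A$.
So the mass is unbounded on $\Lambda$, which is therefore not compact as a set of varifolds either.
\end{proof}

Hypersurfaces of different areas are not isometric.
So Theorem \ref{areas} also recovers the application to spheres given in \cite{Aiex}, without analyticity.

\begin{corollary}
For $3\leq d\leq7$, every smooth metric of positive Ricci curvature on $S^d$ admits infinitely many pairwise non-isometric minimal hypersurfaces.
\end{corollary}

\begin{remark}
Analyticity was used only through Theorem \ref{simon}.
Its conclusion also holds for bumpy metrics, since a minimal hypersurface without non-trivial Jacobi fields is isolated among small minimal graphs.
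Hence Theorem \ref{main} holds for bumpy metrics of positive Ricci curvature too, a case also treated in \cite{Aiex}.
\end{remark}

\end{document}
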